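\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{lastremark}{Final remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\um}{\mathbf{m}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\baselineskip=16pt

\title{Markoff fractions and extremal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J06; Secondary 11J13}
\keywords{Lagrange constant, Markoff equation, Markoff fractions,
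extremal numbers.}

\begin{abstract}
A real number $\xi$, neither rational nor quadratic, is called
\emph{extremal} when $\xi$ and $\xi^2$ have uniform simultaneous
rational approximations of the best order allowed by a 1969 theorem
of Davenport and Schmidt. D.~Roy proved that the $\GL_2(\bZ)$-classes
of extremal numbers with Lagrange constant $1/3$ are represented,
once each, by explicit numbers indexed by the non-trivial solutions
of Markoff's equation. We give a short proof of this theorem. It
needs no continued fractions, no combinatorics on words and no
approximation by quadratic numbers, and it does not use Markoff's
theorem on the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of D.~Roy in which two
kinds of approximation to a real number $\xi$ meet. The first is
measured by the \emph{Lagrange constant}
\[
 \nu(\xi)=\liminf_{q\to\infty}\ q\,\min_{p\in\bZ}|q\xi-p|.
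\]
The second involves $\xi$ and $\xi^2$ together. Put
$\gamma=(1+\sqrt5)/2$. Following \cite{R04}, we call $\xi$
\emph{extremal} if it is neither rational nor quadratic and if, for
some $c>0$ and every $X\ge1$, the system
\[
 |x_0|\le X,\quad |x_0\xi-x_1|\le cX^{-1/\gamma},\quad
 |x_0\xi^2-x_2|\le cX^{-1/\gamma}
\]
has a non-zero solution in $\bZ^3$. By a theorem of H.~Davenport and
W.~M.~Schmidt \cite{DS}, no such number would exist with an exponent
larger than $1/\gamma$.

Two numbers are \emph{equivalent} if they lie in the same orbit of
$\GL_2(\bZ)$, acting by linear fractional transformations. Equivalent
numbers have the same Lagrange constant. In \cite{R11}, Roy attaches
a number $\xi_\um$ to each solution $\um\neq(1,1,1)$ in positive
integers, taken up to permutation, of Markoff's equation
\begin{equation}
 \label{eq:markoff}
 m^2+m_+^2+m_-^2=3mm_+m_-.
\end{equation}
His main result \cite[Thm.~7.7]{R11}, which is Theorem \ref{thm:main}
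below, says that the $\xi_\um$ form a system of representatives of
the equivalence classes of extremal numbers with $\nu(\xi)=1/3$.

The only proof that we know is the original one, on which later work
such as \cite{RZ} relies. It starts from a matrix recurrence attached
to an extremal number $\xi$. It introduces two conjugates of $\xi$,
studies them through the best quadratic approximations to $\xi$, and
expresses $\nu(\xi)$ through the minima of two quadratic forms. It
then passes to continued fractions and analyses a pair of doubly
infinite words with the help of results of E.~Bombieri \cite{Bo}.
The value $\nu(\xi_\um)=1/3$ is deduced from Markoff's theorem.

We keep Roy's idea of using two conjugates, but we obtain them from a
sequence of involutions and use them only to prove one inequality.
Section 2 describes the fractions carried by the Markoff tree.
Section 3 shows that the numbers $\xi_\um$, which are limits of such
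fractions, are extremal, pairwise inequivalent and of Lagrange
constant $1/3$. In Section 4 we prove that, up to equivalence, an
extremal number with $\nu(\xi)\ge1/3$ satisfies
$\delta(3-\delta)\ge q^{-2}$, where $\delta=|\xi-p/q|$, for every
fraction $p/q\in[0,1]$. In Section 5 this inequality leads us down
the tree to one of the $\xi_\um$. Apart from the classical
enumeration of the solutions of \eqref{eq:markoff}, the only theorem
that we quote is the basic criterion for extremality
\cite[Thm.~5.1]{R04}. It does not involve Lagrange constants, and the
original proof depends on it too. No result of \cite{R11} is assumed.

Several ingredients are known in other settings. The fractions of
Section 2 are the \emph{Markov fractions} of B.~Springborn \cite{Sp}.
The statement of Lemma \ref{lem:bad} is part of his classification
of the worst approximable rationals, which has a precursor in work of
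M.~E.~Gbur \cite{Gb}. Springborn also notes that the limits of these
fractions along paths with infinitely many turns have Lagrange
constant $1/3$. As A.~P.~Veselov showed \cite{Ve}, the same fractions
are the exceptional slopes of J.-M.~Dr\'ezet and J.~Le Potier
\cite{DL}. The above inequality keeps $\xi$ out of the intervals that
their theory places around these slopes, and the identity
\eqref{eq:pair} belongs to that theory as well (see \cite[\S2]{Hu}).
We prove directly all that we need of this.

\section{Markoff fractions}
\label{sec:fractions}

Consider the tree whose top node $(2,1,1)$ has only a left successor
$(5,1,2)$, and in which every other node $(m,m_+,m_-)$ has the left
and right successors
\[
 (3mm_+-m_-,\,m_+,\,m) \et (3mm_--m_+,\,m,\,m_-).
\]
Its set of nodes $\Sigma^*$ lists the solutions of \eqref{eq:markoff}
in positive integers other than $(1,1,1)$, each exactly once up to
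permutation \cite[Ch.~II]{Ca}.

We identify a point $\ux=(x_0,x_1,x_2)$ with the symmetric matrix of
rows $(x_0,x_1)$ and $(x_1,x_2)$. Thus $\det(\ux)=x_0x_2-x_1^2$,
while $\det(\ux,\uy,\uz)$ stands for the determinant of three points.
We write $\|\ux\|$ for the maximum norm. If $\det(\ux)\neq0$, the map
\[
 \sigma_\ux(z)=\frac{x_1z-x_2}{x_0z-x_1}
\]
is an involution of $\bR\cup\{\infty\}$, given by a matrix of trace
$0$ and determinant $\det(\ux)$.

As in \cite[\S2]{R11}, which builds on work of H.~Cohn \cite{Co}, we
attach a triple of matrices $(\ux,\ux_+,\ux_-)$ to each node below
the top. At $(5,1,2)$ it is
\[
 \ux=\mat5332,\quad \ux_+=\mat1112,\quad \ux_-=\mat2111,
\]
and the left and right successors of $(\ux,\ux_+,\ux_-)$ are
\[
 (\ux_+M\ux,\,\ux_+,\,\ux) \et (\ux M\ux_-,\,\ux,\,\ux_-),
 \quad\text{where}\quad M=\mat31{-1}0.
\]
The matrix computations in the next lemma are taken from the same
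source.

\begin{lemma}
\label{lem:tree}
The matrices attached to a node $(m,m_+,m_-)$ are symmetric elements
of\/ $\SL_2(\bZ)$ of the form $\ux=(m,k,\ell)$ and
$\ux_\pm=(m_\pm,k_\pm,\ell_\pm)$, with $|\det(\ux,\ux_+,\ux_-)|=2$.
The fractions $r=k/m$ and $r_\pm=k_\pm/m_\pm$ satisfy
$1/2\le r_-<r<r_+\le1$ and
\begin{equation}
 \label{eq:dist}
 |r-r_\pm|=\frac{m_\mp}{mm_\pm},
 \qquad
 \frac{m}{m_+m_-}=3-(r_+-r_-).
\end{equation}
\end{lemma}

\begin{proof}
All the matrices lie in $\SL_2(\bZ)$. The relation $\ux=\ux_+M\ux_-$
holds at $(5,1,2)$ and, by construction, at all later nodes. If
$\ux_\pm$ are symmetric with upper left entries $m_\pm$, then
$\ux_+M$ and $M\ux_-$ have traces $3m_+$ and $3m_-$, and the
Cayley--Hamilton theorem gives
\[
 \ux_+M\ux=3m_+\ux-\ux_- \et \ux M\ux_-=3m_-\ux-\ux_+.
\]
The first assertion follows by induction.

The upper right entry of $\ux\ux_-^{-1}=\ux_+M$ and the lower left
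entry of $\ux_+^{-1}\ux=M\ux_-$ give $km_--mk_-=m_+$ and
$mk_+-km_+=m_-$. This proves $r_-<r<r_+$ and the formulas for
$|r-r_\pm|$. Adding these and using \eqref{eq:markoff} gives the last
formula. Finally, the interval $[r_-,r_+]$ is $[1/2,1]$ at $(5,1,2)$,
and passing to a successor replaces it by $[r,r_+]$ or by $[r_-,r]$.
\end{proof}

We call $[r_-,r_+]$ the \emph{interval} of the node. The numbers $r$,
together with $1/2$ and $1$, are the \emph{Markoff fractions}. Since
$m\ell-k^2=1$ and $0<k<m$, the fraction $k/m$ is in lowest terms and
$\|\ux\|=m$. By \eqref{eq:dist}, we also have
\begin{equation}
 \label{eq:size}
 2m_+m_-<m<3m_+m_-.
\end{equation}

\begin{lemma}
\label{lem:bad}
For every Markoff fraction $r$ and every fraction $p/q\neq r$, we
have $q^2|r-p/q|\ge1/3$.
\end{lemma}

\begin{proof}
If $r$ is $1/2$ or $1$, then $|qr-p|\ge1/2$ and the claim is clear.
Assume that it holds for the end points $r_\pm$ of the interval of
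some node, and consider the fraction $r=k/m$ of that node. If $p/q$
lies outside $[r_-,r_+]$, it is closer to one of $r_\pm$ than to $r$,
and we are done. If $p/q=r_\pm$, then
$q^2|r-p/q|\ge m_+m_-/m>1/3$ by \eqref{eq:dist} and \eqref{eq:size}.

If $r_-<p/q<r_+$, we apply $\sigma_\ux$. Put $p'=kp-\ell q$ and
$q'=mp-kq\neq0$. Then
\[
 \frac pq-r=\frac{q'}{mq} \et \frac{p'}{q'}-r=-\frac{q}{mq'},
\]
so that $q^2|r-p/q|=(q')^2|r-p'/q'|$. The product of the two
displayed numbers is $-m^{-2}=(r_+-r)(r_--r)$. Hence $p'/q'$ lies
outside $[r_-,r_+]$, and the first case applies to it.
\end{proof}

A \emph{path} is an infinite sequence of nodes which starts at the
top, with index $0$, and moves at each step to a successor. Given a
path and $i\ge1$, we write $\ux_i=(m_i,k_i,\ell_i)$ for the first
matrix at its $i$-th node and put $r_i=k_i/m_i$. The $m_i$ increase
strictly, by \eqref{eq:size}. An irrational number $\xi\in(1/2,1)$
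belongs to all the intervals of exactly one path, which we call the
\emph{path of $\xi$}.

The triple at node $i+1$ of a path consists of $\ux_{i+1}$, $\ux_i$
and another matrix $\uz$ from node $i$. By the rule for successors,
the triple at node $i+2$ is then, up to order,
\begin{equation}
 \label{eq:steps}
 \begin{cases}
 (\ux_{i+2},\ux_{i+1},\ux_i)
   &\text{if the two steps go to opposite sides,}\\
 (\ux_{i+2},\ux_{i+1},\uz)
   &\text{if they go to the same side.}
 \end{cases}
\end{equation}

For each $\um\in\Sigma^*$, exactly one path $Z_\um$ alternates between
left and right from the node $\um$ on, and from no earlier node.
Indeed, unless $\um$ is the top, the step leaving $\um$ must go to
the same side as the step reaching it. Thus $\um\mapsto Z_\um$ is a
bijection from $\Sigma^*$ to the set of ultimately alternating paths.
The part of $Z_\um$ that begins at $\um$ is called a \emph{maximal
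zigzag} in \cite{R11}.

\section{Extremal numbers}
\label{sec:extremal}

For $\xi\in\bR$, put
$L_\xi(\ux)=\max\{|x_0\xi-x_1|,\,|x_0\xi^2-x_2|\}$. The constants
implied by $\ll$ and $\asymp$ below never depend on the indices. Here
is the criterion mentioned in the introduction.

\begin{proposition}[Roy {\cite[Thm.~5.1]{R04}}]
\label{prop:criterion}
A real number $\xi$ is extremal if and only if there are positive
integers $Y_1<Y_2<\cdots$ and points $\uy_1,\uy_2,\ldots$ of\/ $\bZ^3$
such that, for all $i\ge1$,
\begin{gather*}
 Y_{i+1}\asymp Y_i^\gamma,\qquad \|\uy_i\|\asymp Y_i,\qquad
 L_\xi(\uy_i)\asymp Y_i^{-1},\\
 1\le|\det(\uy_i)|\ll1,\qquad
 1\le|\det(\uy_i,\uy_{i+1},\uy_{i+2})|\ll1.
\end{gather*}
\end{proposition}

The greatest common divisor of the coordinates of $\uy_i$ divides
$\det(\uy_i)$, so it is bounded. We may therefore take the $\uy_i$
primitive, and we then say that $(\uy_i)$ is \emph{attached} to
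$\xi$. Note that $Y_{i+1}/Y_i\to\infty$ and that
$Y_{i+2}\asymp Y_{i+1}Y_i$, because $\gamma^2=\gamma+1$.

Let $g\in\GL_2(\bZ)$, with $g\xi=(a\xi+b)/(c\xi+d)$. The linear map
\[
 \ux\longmapsto\ux^g=\mat dcba\,\ux\,\mat dbca
\]
is an automorphism of $\bZ^3$ which preserves $\det(\ux)$, and it
sends $(1,\xi,\xi^2)$ to $(c\xi+d)^2(1,g\xi,(g\xi)^2)$. As $L_\xi$ is
comparable to the distance to the line $\bR(1,\xi,\xi^2)$, we get
$\|\ux^g\|\asymp\|\ux\|$ and $L_{g\xi}(\ux^g)\asymp L_\xi(\ux)$. In
particular, if $\xi$ is extremal, so is $g\xi$.

The next lemma says that an attached sequence contains all large
points of comparable quality. Its proof follows that of
\cite[Cor.~5.2]{R04}.

\begin{lemma}
\label{lem:unique}
Let $(\uy_i)$ be attached to an extremal number $\xi$, and let $C>0$.
Every primitive point $\ux\in\bZ^3$ of sufficiently large norm with
$L_\xi(\ux)\le C\|\ux\|^{-1}$ is equal to $\pm\uy_i$ for some $i$.
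\end{lemma}

\begin{proof}
Put $X=\|\ux\|$ and choose $i$ with $Y_{i-1}Y_i\le X^2<Y_iY_{i+1}$.
Let $j\in\{i-1,i\}$. In the matrix with rows $\ux$, $\uy_j$,
$\uy_{j+1}$, subtract $\xi$ and $\xi^2$ times the first column from
the second and third columns. This gives
\[
 |\det(\ux,\uy_j,\uy_{j+1})|
 \ll\frac{X}{Y_jY_{j+1}}+\frac{Y_{j+1}}{XY_j}
 \ll\frac{X}{Y_{i+1}}+\frac{Y_{i-1}}{X},
\]
which tends to $0$ as $X\to\infty$. For large $X$, both determinants
therefore vanish. Since $\uy_{i-1}$, $\uy_i$, $\uy_{i+1}$ are
linearly independent, $\ux$ is proportional to $\uy_i$, and both
points are primitive.
\end{proof}

If $\ux=(m,k,\ell)$ is the first matrix at a node, then
$m\xi^2-\ell=(m\xi-k)(\xi+r)-1/m$. For $\xi\in[1/2,1]$, it follows
that
\begin{equation}
 \label{eq:L}
 m|\xi-r|\le L_\xi(\ux)\le2m|\xi-r|+1/m.
\end{equation}
The limits in the following theorem are the numbers $\xi_\um$ of
\cite[Thm.~3.6]{R11}.

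\begin{theorem}
\label{thm:xi}
For each $\um\in\Sigma^*$, the fractions $r_i$ along $Z_\um$ converge
to an extremal number $\xi_\um\in(1/2,1)$ with $\nu(\xi_\um)=1/3$.
These numbers are pairwise inequivalent.
\end{theorem}

\begin{proof}
By \eqref{eq:steps}, for large $i$, the triple at node $i+1$ consists
of $\ux_{i+1}$, $\ux_i$ and $\ux_{i-1}$. So these three points have
determinant $\pm2$, and \eqref{eq:dist} gives
\[
 |r_{i+1}-r_i|=\frac{m_{i-1}}{m_{i+1}m_i}
 \et
 \frac{m_{i+1}}{m_im_{i-1}}=3-|r_i-r_{i-1}|.
\]
Thus the intervals of $Z_\um$ shrink to a point $\xi=\xi_\um$, and
$|\xi-r_{i+1}|\le|r_{i+2}-r_{i+1}|=o(m_i^{-2})$. We deduce that
\begin{equation}
 \label{eq:limits}
 \frac{m_{i+1}}{m_im_{i-1}}\longrightarrow3
 \et
 m_i^2|\xi-r_i|\longrightarrow\frac13.
\end{equation}
By the first limit, the numbers $e_i=\log(m_{i+1}/m_i^\gamma)$ satisfy
$e_i=-e_{i-1}/\gamma+O(1)$. They are therefore bounded, that is,
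$m_{i+1}\asymp m_i^\gamma$. By the second limit and \eqref{eq:L}, we
have $L_\xi(\ux_i)\asymp m_i^{-1}$ for large $i$. Proposition
\ref{prop:criterion} now shows that $\xi$ is extremal and that a tail
of $(\ux_i)$ is attached to it. In particular, $\xi$ is irrational,
it lies in $(1/2,1)$, and its path is $Z_\um$.

The second limit also gives $\nu(\xi)\le1/3$. Applying Lemma
\ref{lem:bad} to $r_i$ and letting $i\to\infty$, we get
$q^2|\xi-p/q|\ge1/3$ for every fraction $p/q$. Hence $\nu(\xi)=1/3$.

Suppose finally that $\xi_\un=g\xi=(a\xi+b)/(c\xi+d)$ with
$\un\in\Sigma^*$ and $g\in\GL_2(\bZ)$. Let $\ux'_j$ and $m'_j$ refer
to the path $Z_\un$. By Lemma \ref{lem:unique}, for large $i$, we have
$\ux_i^g=\pm\ux'_{j(i)}$ for some index $j(i)$. Since
$\ux_i=m_i(1,\xi,\xi^2)+o(1)$, the first coordinates give
\[
 m'_{j(i)}=(c\xi+d)^2m_i+o(1).
\]
Then $m'_{j(i+1)}\asymp m_i^\gamma\asymp m'_{j(i)+1}$. As
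$m'_{j+1}/m'_j\to\infty$, this forces $j(i+1)=j(i)+1$ for large $i$.
The first limit in \eqref{eq:limits}, applied to both paths, now
yields $(c\xi+d)^2=1$. So $c=0$, and one of $\xi_\un\pm\xi_\um$ is an
integer. Both numbers lie in $(1/2,1)$, so they are equal. Hence
$Z_\un=Z_\um$ and $\un=\um$.
\end{proof}

\section{Conjugates and involutions}
\label{sec:conjugates}

In this section $\xi$ is an extremal number, $(\uy_i)$ is a sequence
attached to it, and $\sigma_i=\sigma_{\uy_i}$. Limits of points are
taken in the circle $\bR\cup\{\infty\}$.

\begin{lemma}
\label{lem:conj}
For every $z\neq\xi$, we have $\sigma_i(z)\to\xi$. The sequence
$(\sigma_i(\xi))$ has at least two accumulation points, and $\xi$ is
not one of them.
\end{lemma}

\begin{proof}
Write $\uy_i=(y_{i,0},y_{i,1},y_{i,2})$ and let $i$ be large. Then
$|y_{i,0}|\asymp Y_i$ and $\uy_i/y_{i,0}\to(1,\xi,\xi^2)$, which gives
the first assertion. For the second, put
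\[
 u_i=y_{i,0}\xi-y_{i,1} \et w_i=y_{i,0}\xi^2-2y_{i,1}\xi+y_{i,2}.
\]
We have $|u_i|\ll Y_i^{-1}$ and $y_{i,0}w_i=u_i^2+\det(\uy_i)$, so
$|w_i|\asymp Y_i^{-1}$. The ratios $t_i=u_i/w_i$ are thus bounded.
Since $\sigma_i(\xi)=\xi-1/t_i$, it remains to see that they do not
converge. The matrix with rows $(y_{j,0},u_j,w_j)$ for $j=i,i+1,i+2$
has determinant $-\det(\uy_i,\uy_{i+1},\uy_{i+2})$. Expanding it along
the first column, we find
\[
 1\ll Y_{i+2}\,|w_iw_{i+1}|\,|t_{i+1}-t_i|+\frac{Y_{i+1}}{Y_iY_{i+2}}
  \ll|t_{i+1}-t_i|+Y_i^{-2}.
\]
So $t_{i+1}-t_i$ does not tend to $0$.
\end{proof}

We call these accumulation points the \emph{conjugates} of $\xi$, as
they play the part of the conjugates of \cite[\S4]{R11}. The next
proposition replaces \cite[\S5]{R11}, from which it borrows the use of
the box principle.

We set $|\alpha-\beta|=\infty$ when exactly one of $\alpha$, $\beta$
is $\infty$. Then $|\alpha-\beta|$ is a continuous function of the
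pair of distinct points $(\alpha,\beta)$, with values in $(0,\infty]$.
If $g\in\GL_2(\bZ)$ has its pole at the reduced fraction $p/q$, then,
for real $\alpha,\beta\neq p/q$,
\begin{equation}
 \label{eq:pole}
 |g\alpha-g\beta|=\frac{|\alpha-\beta|}{|q\alpha-p|\,|q\beta-p|}
 \et
 |g\alpha-g\infty|=\frac{1}{q\,|q\alpha-p|}.
\end{equation}

\begin{proposition}
\label{prop:three}
Suppose that $\nu(\xi)\ge1/3$, and let $\eta$ be a conjugate of $\xi$.
Then
\begin{equation}
 \label{eq:three}
 |g\xi-g\eta|\le3\quad\text{for every }g\in\GL_2(\bZ).
\end{equation}
In particular, $\eta\notin\bQ\cup\{\infty\}$.
\end{proposition}

\begin{proof}
Let $I$ be an infinite set of indices along which
$\sigma_i(\xi)\to\eta$. The $\sigma_i$ are given by integer matrices
of bounded non-zero determinant. By row reduction, such matrices fall
into finitely many classes under left multiplication by $\GL_2(\bZ)$.
After shrinking $I$, we may thus assume that
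$\sigma_i\sigma_j=\sigma_i\sigma_j^{-1}$ is given by an element of
$\GL_2(\bZ)$ for all $i,j\in I$.

Fix $g\in\GL_2(\bZ)$ and $i\in I$, and let $j\to\infty$ in $I$. The
pole of $g\sigma_i\sigma_j$ is the image under $\sigma_j$ of a point
of $\bQ\cup\{\infty\}$ that does not depend on $j$. By Lemma
\ref{lem:conj} it tends to $\xi$, so its denominator tends to
infinity. Since $\nu(\xi)\ge1/3$, the second formula in
\eqref{eq:pole} gives
\[
 |g\sigma_i\sigma_j(\xi)-g\sigma_i\sigma_j(\infty)|\le3+o(1).
\]
In the limit, $|g\sigma_i(\eta)-g\sigma_i(\xi)|\le3$. Now let
$i\to\infty$ in $I$. Then $\sigma_i(\eta)\to\xi$ and
$\sigma_i(\xi)\to\eta$, and \eqref{eq:three} follows.
\end{proof}

To use two conjugates at once, we need a familiar property of the
Farey dissection.

\begin{lemma}
\label{lem:farey}
Given three distinct irrational real numbers, some element of\/
$\GL_2(\bZ)$ sends the first into $(1/2,1)$ and the other two to
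opposite sides of\/ $[0,1]$.
\end{lemma}

\begin{proof}
The maps $z\mapsto1/z$ and $z\mapsto1-z$ generate all permutations of
the arcs $(-\infty,0)$, $(0,1)$, $(1,\infty)$, and the second map
exchanges the halves of $(0,1)$. So it suffices to send the three
numbers into distinct arcs. If they are not already so placed, we may
assume that at least two of them lie in $[0/1,1/1]$.

Starting from that interval, cut the current interval $[a/b,c/d]$ at
$(a+c)/(b+d)$, and pass to a part containing at least two of the
numbers, as long as there is one. We always have $bc-ad=1$, and the
length $1/(bd)$ cannot tend to $0$, so the process stops. Each part
then contains one number, and the third number lies outside. The
inverse of $z\mapsto(cz+a)/(dz+b)$ sends them into distinct arcs.
\end{proof}

From now on we write $f(\delta)=\delta(3-\delta)$.

\begin{corollary}
\label{cor:gap}
Every extremal number with Lagrange constant at least $1/3$ is
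equivalent to a number $\xi\in(1/2,1)$ such that
\begin{equation}
 \label{eq:gap}
 f(|\xi-p/q|)\ge q^{-2}
 \quad\text{for every reduced fraction }p/q\in[0,1].
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:farey} to the given number and two of its
conjugates. Property \eqref{eq:three} persists when both points are
moved by the same element of $\GL_2(\bZ)$. We thus obtain
$\xi\in(1/2,1)$, $\xi'<0$ and $\xi''>1$ such that \eqref{eq:three}
holds for $\eta=\xi'$ and for $\eta=\xi''$.

A fraction $p/q\in[0,1]$ lies strictly between $\xi$ and one of these
two numbers $\eta$. Put $\delta=|\xi-p/q|$ and $D=|\xi-\eta|$. Apply
\eqref{eq:three} to the identity and to an element with pole $p/q$.
By \eqref{eq:pole}, this gives $D\le3$ and
$D\le3q^2\delta(D-\delta)$. Hence
$q^{-2}\le3\delta(1-\delta/D)\le f(\delta)$.
\end{proof}

\section{Descent in the Markoff tree}
\label{sec:descent}

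The lower bound \eqref{eq:gap} pushes $\xi$ away from the end points
of the interval of a node, and hence towards the fraction of that
node.

\begin{lemma}
\label{lem:close}
Let $\xi\in(1/2,1)$ be an irrational number satisfying
\eqref{eq:gap}. At each node of its path below the top, we have
$|\xi-r|\le1/(2m^2)$.
\end{lemma}

\begin{proof}
Choose the sign for which $\xi$ lies between $r$ and $r_\pm$. Put
$\delta=|\xi-r_\pm|$ and $\Delta=|r-r_\pm|$, so that
$0<\delta<\Delta\le1/2$. By \eqref{eq:dist} and Markoff's equation,
\begin{equation}
 \label{eq:pair}
 f(\Delta)=\frac{m_\mp(3mm_\pm-m_\mp)}{m^2m_\pm^2}
          =\frac1{m_\pm^2}+\frac1{m^2}.
\end{equation}
Since \eqref{eq:gap} gives $f(\delta)\ge m_\pm^{-2}$, we obtain
\[
 m^{-2}\ge f(\Delta)-f(\delta)
   =(\Delta-\delta)(3-\Delta-\delta)\ge2|\xi-r|.
 \qedhere
\]
\end{proof}

\begin{theorem}[Roy]
\label{thm:main}
The numbers $\xi_\um$ with $\um\in\Sigma^*$ are extremal with Lagrange
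constant $1/3$, and every extremal number with Lagrange constant $1/3$
is equivalent to $\xi_\um$ for exactly one $\um\in\Sigma^*$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:xi} and Corollary \ref{cor:gap}, it suffices to
show that an extremal number $\xi\in(1/2,1)$ satisfying
\eqref{eq:gap} is one of the $\xi_\um$. Let $(\uy_j)$ be attached to
$\xi$, and consider the matrices $\ux_i$ along the path of $\xi$.
They are primitive points of norm $m_i$, and Lemma \ref{lem:close}
and \eqref{eq:L} give $L_\xi(\ux_i)\le2/m_i$. By Lemma
\ref{lem:unique}, we have $\ux_i=\pm\uy_{j(i)}$ for large $i$. The
norms in both sequences are ultimately strictly increasing, so
$j(i+1)>j(i)$ for large $i$, and therefore
\begin{equation}
 \label{eq:growth}
 m_{i+1}\gg m_i^\gamma.
\end{equation}

Suppose that the two steps from node $i$ to node $i+2$ go to the same
side. Let $n$ be the upper left entry of the matrix $\uz$ in
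\eqref{eq:steps}. As $\uz$ belongs to node $i$, we have $n\le m_i$.
Then \eqref{eq:size} gives $m_{i+1}\ge nm_i\ge n^2$ and
\[
 m_{i+2}<3nm_{i+1}\le3m_{i+1}^{3/2}.
\]
Since $\gamma>3/2$, this contradicts \eqref{eq:growth} when $i$ is
large. So the path of $\xi$ is ultimately alternating. It is thus
$Z_\um$ for some $\um\in\Sigma^*$, and $\xi=\lim r_i=\xi_\um$.
\end{proof}

\begin{lastremark}
Sections \ref{sec:conjugates} and \ref{sec:descent} use only the
inequality $\nu(\xi)\ge1/3$. The argument therefore also shows,
without Markoff's theorem, that $1/3$ is the largest Lagrange constant
of an extremal number.
\end{lastremark}

\begin{thebibliography}{99}

\bibitem{Bo}
E.~Bombieri, Continued fractions and the Markoff tree,
\emph{Expo. Math.} \textbf{25} (2007), 187--213.

\bibitem{Ca}
J.~W.~S.~Cassels, \emph{An introduction to Diophantine approximation},
Cambridge University Press, 1957.

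\bibitem{Co}
H.~Cohn, Approach to Markoff's minimal forms through modular
functions, \emph{Ann. of Math.} \textbf{61} (1955), 1--12.

\bibitem{DS}
H.~Davenport and W.~M.~Schmidt, Approximation to real numbers by
algebraic integers, \emph{Acta Arith.} \textbf{15} (1969), 393--416.

\bibitem{DL}
J.-M.~Dr\'ezet and J.~Le Potier, Fibr\'es stables et fibr\'es
exceptionnels sur $\mathbb{P}_2$, \emph{Ann. Sci. \'Ecole Norm. Sup.}
\textbf{18} (1985), 193--243.

\bibitem{Gb}
M.~E.~Gbur, On the minimum of zero indefinite binary quadratic forms,
\emph{Mathematika} \textbf{25} (1978), 94--106.

\bibitem{Hu}
J.~Huizenga, Effective divisors on the Hilbert scheme of points in the
plane and interpolation for stable bundles, arXiv:1210.6576.

\bibitem{R04}
D.~Roy, Approximation to real numbers by cubic algebraic integers I,
\emph{Proc. London Math. Soc.} \textbf{88} (2004), 42--62;
arXiv:math/0210181.

\bibitem{R11}
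D.~Roy, Markoff--Lagrange spectrum and extremal numbers,
\emph{Acta Math.} \textbf{206} (2011), 325--362; arXiv:0906.0611.

\bibitem{RZ}
D.~Roy and D.~Zelo, Measures of algebraic approximation to Markoff
extremal numbers, arXiv:1001.1293.

\bibitem{Sp}
B.~Springborn, The worst approximable rational numbers,
arXiv:2209.15542.

\bibitem{Ve}
A.~P.~Veselov, Markov fractions and the slopes of the exceptional
bundles on $\mathbb{P}^2$, arXiv:2501.06779.

\end{thebibliography}

\end{document}
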